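\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{The de Sitter quasinormal modes of $D$-dimensional Schwarzschild de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the electromagnetic and gravitational quasinormal frequencies of $D$-dimensional de Sitter spacetime ($D\geq4$) persist when a small black hole is added, and we calculate how they move. In even dimensions they stay purely imaginary and have no correction linear in the mass. In odd dimensions all but finitely many of them are double, and we find their splitting. For $D=5,9,13,\dots$ some of these modes oscillate, however small the black hole is. In five dimensions we determine exactly which ones do.
\end{abstract}

\textbf{Keywords}\,\,\, de Sitter spacetime; Quasinormal modes; Small black holes; Monodromy.

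\section{Introduction}

The late time decay of a field around a small Schwarzschild de Sitter (SdS) black hole is governed by quasinormal modes (QNMs) that come from empty de Sitter spacetime. For the electromagnetic and gravitational perturbations of the empty spacetime, L\'opez-Ortega \cite{LO} found the quasinormal (QN) frequencies
\begin{equation}\label{dS}
i\omega=l+q+2n,\qquad\quad i\omega=l+D-1-q+2n,\qquad n=0,1,2,\dots
\end{equation}
Here the de Sitter radius is one and $q=0,1,2$ for the tensor, vector and scalar types. Nat\'ario and Schiappa \cite{NS} had obtained such modes only for odd $D$. It is also observed in Ref.\ \cite{LO} that regularity at the origin is not a limit of the boundary condition at an event horizon. Thus the relation between (\ref{dS}) and the spectrum of a black hole is a separate problem.

The analytical results that we know on this problem are four dimensional. For the Klein-Gordon field, Hintz and Xie \cite{HX} proved that the SdS frequencies converge to the de Sitter ones as the black hole mass goes to zero, and Hintz \cite{H} extended this to rotating black holes. For the massless field, the numerical results of Ref.\ \cite{HX} indicate a correction quadratic in the black hole mass. Konoplya and Zhidenko \cite{KZ} found a small mass law numerically. Aminov \textit{et al.}\ \cite{Am} used the Heun equation to expand the frequencies of the conformally coupled scalar, electromagnetic and axial gravitational fields, and these are purely imaginary at every order that they computed.

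In higher dimensions this family of modes has been studied numerically, and it is usually described as purely imaginary (see for example Ref.\ \cite{Liu}). For a scalar field, Davey \textit{et al.}\ \cite{Da} pointed out that the overlap of the two sequences (\ref{dS}) in odd dimensions matters for the SdS spectrum.

Here we treat every $D\geq4$, both types of electromagnetic modes, the three types of gravitational perturbations and the massless scalar field with $l\geq1$. Let $\mu$ be the mass parameter. For fixed $l$ we prove the following.
\begin{enumerate}
\item[(i)] In bounded sets the SdS frequencies converge to (\ref{dS}) as $\mu\to0$. A value that belongs to both sequences counts twice.
\item[(ii)] For even $D$ and small $\mu$ they are exactly imaginary. Their shift is $O(\mu^2)$ and is given by Eqs.\ (\ref{even}) and (\ref{even2}).
\item[(iii)] For odd $D$, with $k=1+\lceil 2l/(D-3)\rceil$, the simple frequencies move only by $O(\mu^k)$ and the double ones split by $O(\mu^{k/2})$. The coefficients are given in Eqs.\ (\ref{simple}) and (\ref{double}).
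\item[(iv)] For $D=5,9,13,\dots$ and $l$ a multiple of $D-3$, every double frequency of vector type (electromagnetic or gravitational) acquires a real part. For $D=5$ this happens for every $l$, and it does not happen for the other types.
\end{enumerate}
The last statement follows from an exact identity, Eq.\ (\ref{five}), which also restricts the spectrum of five dimensional black holes of any size.

We combine the separation into a Schwarzschild region and a de Sitter region, as in Ref.\ \cite{HX}, with the monodromy of the radial equation, a familiar tool for QNMs \cite{NS}, \cite{Am}, \cite{Mon}. We do not need the equation to be of Heun type.

In Section \ref{s:em} we develop the method for the electromagnetic field. We apply it to the gravitational perturbations in Section \ref{s:gr} and to the scalar field in Section \ref{s:kg}. Section \ref{s:disc} contains some comments. The Appendices contain some standard facts, two estimates for the ingoing solution, and the static solutions.

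\section{Electromagnetic field}\label{s:em}

We write the SdS metric as
\[
{\rm d}s^2=f{\rm d}t^2-\frac{{\rm d}r^2}{f}-r^2{\rm d}\Omega^2,\qquad f=1-x-y,\quad x=\frac{\mu}{r^p},\quad y=r^2,
\]
with $p=D-3$. The horizons are $r_b<r_c$ and their surface gravities are $\kappa_b$, $\kappa_c$. Notice that $\mu=r_b^p(1-r_b^2)$. The time dependence is ${\rm e}^{-i\omega t}$, and we put
\[
\sigma=i\omega,\qquad s=\frac{\sigma}{\kappa_c},\qquad s_b=\frac{\sigma}{\kappa_b},\qquad \nu=l+\frac p2,\qquad \eta=\frac{D-1}{2}-q .
\]
A purely imaginary frequency corresponds to real $\sigma$.

The physical modes \textbf{I} (scalar type) and \textbf{II} (vector type) have $l\geq1$ and obey $f(f\Phi')'=(\sigma^2+V)\Phi$, where \cite{Cr}, \cite{LO}
\begin{equation}\label{V}
\frac{r^2V}{f}=\nu^2-\frac14-\Big(\eta^2-\frac14\Big)y+\Big(\frac{(p+1)^2}{4}-\tau^2\Big)x .
\end{equation}
We have $(q,\tau)=(2,p)$ for the modes \textbf{I} and $(q,\tau)=(1,1)$ for the modes \textbf{II}. We keep $q$ and $\tau$ in the formulas for later use. With $\Phi=r^{1/2}\psi$ and $\theta=r\,{\rm d}/{\rm d}r$ the radial equation becomes
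\begin{equation}\label{L}
\mathcal L\psi\equiv\theta(f\theta\psi)-\Big[\nu^2+(1-\eta^2)y+\Big(\frac{p^2}{4}-\tau^2\Big)x+\frac{\sigma^2y}{f}\Big]\psi=0 .
\end{equation}
All the series below are obtained from
\begin{equation}\label{mono}
r^{-\alpha}\mathcal Lr^\alpha=\alpha^2-\nu^2-y\big[(\alpha+1)^2-\eta^2\big]-x\big[(\alpha-\tfrac p2)^2-\tau^2\big]-\frac{\sigma^2y}{f}.
\end{equation}
The Wronskian $[\psi,\chi]=f(\psi\,\theta\chi-\chi\,\theta\psi)$ of two solutions is constant, so analytic continuation preserves it.

As in Ref.\ \cite{HX}, a QNM is a nonzero solution that near each horizon $r_h$ equals $|r-r_h|^{-\sigma/2\kappa_h}$ times an analytic function. Unless we say otherwise, $D$ and $l$ are fixed, $\sigma$ is bounded, $\mu>0$ is small, and the estimates are uniform in $\sigma$.

\subsection{The de Sitter limit}\label{ss:lim}

Let $u$ be the solution that satisfies the boundary condition at $r_b$. At the cosmological horizon $y_c=r_c^2$ we use the Frobenius solutions
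\[
v_\pm=\frac{(y_c-y)^{\mp s/2}}{\Gamma(1\mp s)}\,\big(1+O(y_c-y)\big).
\]
They are analytic in $(\sigma,\mu)$, and the QN frequencies are the zeros of
\[
F(\sigma)=[u,v_+]
\]
(see Appendix \ref{a:facts}). We count them with their multiplicity as zeros. If $M$ denotes continuation counterclockwise around $r_c$, then for every solution $\psi$ and every $s$
\begin{equation}\label{M}
M\psi={\rm e}^{-i\pi s}\psi+\frac{i\pi}{r_c\kappa_c}[\psi,v_+]\,v_- .
\end{equation}

In Appendix \ref{a:est} we normalize $u$ so that it is analytic in $\sigma$, is real for real $\sigma$, and converges as $\mu\to0$ to the regular de Sitter solution
\begin{equation}\label{u0}
u_0=r^\nu(1-y)^{-\sigma/2}\,{}_2F_1(a_+,a_-;1+\nu;y),\qquad a_\pm=\frac{1+\nu\pm\eta-\sigma}{2}.
\end{equation}
Therefore $F$ converges locally uniformly to
\begin{equation}\label{F0}
F_0(\sigma)=-\frac{2\Gamma(1+\nu)}{\Gamma(a_+)\Gamma(a_-)} ,
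\end{equation}
whose zeros $\sigma_0$ are the values (\ref{dS}). By Hurwitz's theorem, $F$ has near $\sigma_0$ as many zeros as the multiplicity of $\sigma_0$, and it has no other zeros in the bounded set considered. This proves (i).

For even $D$ the two sequences (\ref{dS}) have opposite parity and all zeros are simple. For odd $D$, both $\nu$ and $\eta$ are integers. In that case
\begin{equation}\label{list}
\begin{aligned}
\sigma_0&=l+q+2n,\quad 0\leq n<\eta,&&\text{are simple},\\
\sigma_0&=l+D-1-q+2n,\quad n\geq0,&&\text{are double}.
\end{aligned}
\end{equation}
Since $F(\bar\sigma)=\overline{F(\sigma)}$, the unique zero near a simple $\sigma_0$ is real. (The same reasoning is used in Ref.\ \cite{Wa} for perturbations by a potential.)

For $\mu=0$ we have $[u_0,v_-]=F_0(-\sigma)$, which does not vanish at $\sigma_0$. Thus $u_0$ and $v_-$ are a basis there. Their eigenvalues under $M$ are ${\rm e}^{\mp i\pi\sigma_0}$, and $\sigma_0$ is an integer, so
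\begin{equation}\label{Mscalar}
M=(-1)^{\sigma_0}\qquad\text{at }(\sigma,\mu)=(\sigma_0,0).
\end{equation}

\subsection{Expansion in the mass}\label{ss:exp}

Let $k$ be the smallest integer for which $kp-2\nu$ is even and non-negative, and let
\[
\rho=r_b^{2\nu}|\ln r_b| .
\]
We always have $\mu^k=O(\rho)$ and $\rho=o(\mu)$. For even $D$, $k$ is odd and $k\geq3$. For odd $D$, $k=1+\lceil2l/p\rceil\geq2$ and $\rho=o(\mu^{k-1})$.

We look for an approximate solution
\begin{equation}\label{w}
w=r^{\hat\nu}\sum_{m=0}^{k-1}x^mw_m(y),\qquad w_m=\sum_{j\geq0}c_{mj}y^j,\qquad \hat\nu=\nu+\sum_{m=1}^{k-1}\nu_m\mu^m .
\end{equation}
We take $c_{00}=1$, $c_{mj}=0$ when $2j=mp>0$, and $\nu_m=0$ when $mp$ is odd. The exponent $\hat\nu$ is the analogue of the renormalized angular momentum of Ref.\ \cite{MST}.

Using $\mu^m=x^my^{mp/2}$ and Eq.\ (\ref{mono}), we expand $r^{-\hat\nu}\mathcal Lw$ in powers of $x$ and $y$. Apart from terms fixed at lower orders, the coefficient of $x^my^j$ is
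\[
(2j-mp)(2\nu+2j-mp)\,c_{mj}\quad\text{if }2j\neq mp,\qquad\quad 2\nu\,\nu_m\quad\text{if }2j=mp>0 .
\]
By the definition of $k$, the factor $2\nu+2j-mp$ is not zero for $m<k$. Setting these coefficients to zero therefore determines the $c_{mj}$ and $\nu_m$ as real polynomials in $\sigma^2$. The series $w_m$ converge for $|y|<1$, since they solve linear equations with a regular singular point at $y=0$. We obtain
\begin{equation}\label{R}
\mathcal Lw=r^{\hat\nu}\big[x^kR(y)+O(x^{k+1})\big],
\end{equation}
which defines $R$. For $\mu=0$ we have $w=u_0$.

To write the first steps we put $X(\alpha)=(\alpha-\frac p2)^2-\tau^2$ and $Y(\alpha)=(\alpha+1)^2-\eta^2+\sigma^2$. Then
\[
c_{01}=\frac{Y(\nu)}{4(1+\nu)},\qquad c_{10}=-\frac{X(\nu)}{2pl}.
\]
For $D=5$,
\begin{equation}\label{nu1}
2\nu\nu_1=X(\nu+2)c_{01}+Y(\nu-2)c_{10}+\sigma^2 ,
\end{equation}
and for $D=4$,
\begin{gather}
c_{11}=\frac{X(\nu+2)c_{01}+Y(\nu-1)c_{10}+\sigma^2}{1+2\nu},\qquad c_{20}=\frac{X(\nu-1)c_{10}}{4(1-\nu)},\nonumber\\
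2\nu\nu_2=X(\nu+1)c_{11}+Y(\nu-2)c_{20}+\sigma^2(1+c_{10}).\label{nu2}
\end{gather}

Let $e_1$ be the exact solution with the same Cauchy data as $w$ at $r=1/2$. Near $(\sigma_0,0)$ we choose a second solution $e_2$, analytic in $(\sigma,\mu)$, with $[e_1,e_2]=1$. In Appendix \ref{a:est} we prove that $[u,e_1]=O(\rho)$. Since $[u,e_2]\to1$, we can define
\begin{equation}\label{U}
U=\frac{u}{[u,e_2]}=e_1+z\,e_2,\qquad z=O(\rho).
\end{equation}
In particular $[U,v_+]=F_0+O(\mu)$, so a simple frequency moves at most by $O(\mu)$. By Eq.\ (\ref{R}) and variation of constants, we also have
\begin{equation}\label{ew}
e_1-w=O(\mu^k),\qquad\theta(e_1-w)=O(\mu^k)
\end{equation}
along one turn of the complex circle $|r|=1/2$.

Next we expand $1/\kappa_c=-2\,{\rm Res}_{r_c}f^{-1}$, using a fixed small contour around $r=1$. This gives
\[
\frac1{\kappa_c}=\sum_{m\geq0}\Big(\frac{mp+1}{2}\Big)_m\frac{\mu^m}{m!}=1+\frac{p+1}{2}\mu+\frac{(2p+1)(2p+3)}{8}\mu^2+\dots,
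\]
where $(a)_m$ is the rising factorial. Let $S(\mu)$ be the sum of the terms with $mp$ even. We define $\hat\sigma(\mu)$ as the real analytic solution of
\begin{equation}\label{rule}
\hat\sigma\,S(\mu)-\hat\nu(\hat\sigma,\mu)=\sigma_0-\nu,\qquad\hat\sigma(0)=\sigma_0 .
\end{equation}
For $D=4$ this is a truncation of the large $l$ condition of Ref.\ \cite{Am}.

We also need one fact about $r=\infty$. It is a regular singular point, where $\psi\sim r^{-1\pm\eta}$. By Eq.\ (\ref{mono}), the mass first enters the Frobenius recursion at relative order $r^{-p-2}$, and $2|\eta|<p+2$. Hence \emph{the coefficient of the logarithm at infinity does not depend on $\mu$}.

\subsection{Even dimensions}\label{ss:even}

Here $\nu$ and $\eta$ are half-integers and we work in the complex $r$ plane. For $\mu=0$ the Frobenius series at $0$ and at $\infty$ advance in even steps, while the exponents differ by odd integers, so there are no logarithms. Therefore the monodromy $C$ around $|r|=1/2$ is $-1+O(\mu)$, and the monodromy around a large circle is exactly $-1$.

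The only finite singular points outside $|r|=1/2$ are $r_c$ and a root of $f$ near $-1$. Thus $-CM$ is the inverse of a monodromy around this root. Since $f$ is invariant under $(r,\mu)\to(-r,-\mu)$, the eigenvalues of $-CM$ are ${\rm e}^{\pm i\pi s'}$, where $s'=\sigma/\kappa_c(-\mu)$.

Let $\sigma=\sigma_0+O(\mu)$ be the QN frequency and put $\epsilon=\mu^k+\mu\rho$. We have $MU={\rm e}^{-i\pi s}U$. Equations (\ref{U}) and (\ref{ew}), together with $C-{\rm e}^{2\pi i\hat\nu}=O(\mu)$, give $CU={\rm e}^{2\pi i\hat\nu}U+O(\epsilon)$. Hence
\[
(-CM-\zeta)U=O(\epsilon),\qquad\zeta={\rm e}^{2\pi i(\hat\nu-\nu)-i\pi s}.
\]
By Eq.\ (\ref{Mscalar}), the whole matrix $-CM-\zeta$ is $O(\mu)$. Computing its determinant in the basis $U,e_2$, we find
\[
(\zeta-{\rm e}^{i\pi s'})(\zeta-{\rm e}^{-i\pi s'})=O(\mu\epsilon).
\]
Now $\hat\nu-\nu=O(\mu^2)$ and $s-s'=(p+1)\sigma_0\mu+O(\mu^2)$. The modulus of the second factor is therefore at least a constant times $\mu$, and the first factor is $O(\epsilon)$. This means that
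\[
\tfrac12(s+s')-(\hat\nu-\nu)=\sigma_0+O(\epsilon).
\]
Since $(s+s')/2=\sigma S$, comparison with Eq.\ (\ref{rule}) shows that the QN frequency is
\begin{equation}\label{even}
i\omega=\hat\sigma(\mu)+O\big(\mu^k+\mu\,r_b^{2l+D-3}|\ln r_b|\big).
\end{equation}
The function $\hat\sigma$ is even in $\mu$, and $\epsilon=o(\mu^2)$. Thus in every even dimension
\begin{equation}\label{even2}
i\omega=\sigma_0+\Big[\nu_2(\sigma_0)-\frac{(2D-5)(2D-3)}{8}\,\sigma_0\Big]\mu^2+o(\mu^2).
\end{equation}

For example, for $D=4$, $l=1$ and $\sigma_0=2$ we have $c_{10}=c_{20}=0$, $c_{01}=1$, $c_{11}=3$ and $\nu_2=13/3$. Hence $i\omega=2+\frac7{12}\mu^2+o(\mu^2)$, in agreement with Ref.\ \cite{Am}.

\subsection{Odd dimensions}\label{ss:odd}

Now the coefficients of Eq.\ (\ref{L}) are rational in $y$ and we work in the complex $y$ plane. Let $C$ be the counterclockwise monodromy around $|y|=1/4$. The only finite singular point outside this circle is $y_c$. Thus $CM$ is the monodromy around a large circle, reached by passing below $y_c$.

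Let $\varphi=r^{-1-\eta}(1+O(1/y))$ be the Frobenius solution at infinity, continued along this path. The two exponents at infinity differ by an integer in the variable $y$, so
\begin{equation}\label{T}
CM\psi=(-1)^{\eta+1}\psi-i\pi\,G(\sigma)\,[\psi,\varphi]\,\varphi .
\end{equation}
The quantity $G$ is a fixed multiple of the coefficient of the logarithm at infinity, and therefore it does not depend on $\mu$. We define
\[
A={\rm e}^{i\pi s/2}[u,\varphi],\qquad E=-\frac{[u,Cu]}{i\pi}.
\]
Evaluating $[u,CMu]$ once with Eq.\ (\ref{M}) and once with Eq.\ (\ref{T}), we get the exact identity
\begin{equation}\label{key}
G\,A^2-E=-\frac{{\rm e}^{i\pi s}[u,Cv_-]}{r_c\kappa_c}\,F .
\end{equation}
As $\mu\to0$ we have $[u,Cv_-]\to(-1)^\nu F_0(-\sigma)$. Hence near $\sigma_0$ the QN frequencies are the zeros of $GA^2-E$, with the same multiplicities.

To find $G$ we take $\mu=0$. Then $E=0$, and Eqs.\ (\ref{u0}) and (\ref{inf}) show that $A$ equals
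\[
A_0=\frac{2\,\eta!\,\nu!\;{\rm e}^{i\pi(\sigma-l-q)/2}}{\Gamma(a_+)\Gamma(a_++\sigma)} .
\]
Substituting this and (\ref{F0}) in Eq.\ (\ref{key}), we obtain
\begin{equation}\label{G}
G(\sigma)=\frac{1}{(2^\eta\eta!)^2}\prod_{j=0}^{\eta-1}\big[\sigma^2-(l+q+2j)^2\big].
\end{equation}
The simple values in (\ref{list}) are simple zeros of $G$, and the double values are simple zeros of $A_0$.

Equation (\ref{key}) is homogeneous in $u$. In the rest of this subsection we replace $u$ by $U$, so that $A=A_0+O(\mu)$. To calculate $E$ we define the real polynomial
\begin{equation}\label{beta}
\beta(\sigma)=\text{coefficient of }y^{kp/2-\nu}\text{ in }w_0(y)R(y).
\end{equation}
It requires only finitely many steps of the recursion. We integrate $\theta[e_1,w]=e_1\mathcal Lw$ once around $|y|=1/4$, so that $\ln r$ increases by $i\pi$. By Eqs.\ (\ref{R}) and (\ref{ew}),
\[
{\rm e}^{i\pi\hat\nu}[Ce_1,e_1]=i\pi\beta\mu^k+O(\mu^{k+1}).
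\]
Moreover, $Ce_1={\rm e}^{i\pi\hat\nu}e_1+O(\mu^k)$ and $\det C=1$. Thus the diagonal entries of $C$ in the basis $e_1,e_2$ differ by $O(\mu)$. Their difference is the coefficient of $z$ in $[U,CU]$, and we conclude that
\begin{equation}\label{E}
E=(-1)^\nu\beta(\sigma)\mu^k+O(\mu\rho),\qquad\mu\rho=o(\mu^k).
\end{equation}

At a simple value $\sigma_0=l+q+2n$ we have $A_0\neq0$. The equation $GA^2=E$ then gives $G'(\sigma_0)A_0(\sigma_0)^2(\sigma-\sigma_0)=(-1)^\nu\beta(\sigma_0)\mu^k+o(\mu^k)$, that is,
\begin{equation}\label{simple}
i\omega=\sigma_0-(-1)^{\nu+\eta+n}\,\frac{(\eta-n-1)!\,(\nu+n)!\,(\nu-\eta+n)!}{2\,n!\,(\nu!)^2}\,\beta(\sigma_0)\,\mu^k+o(\mu^k).
\end{equation}

Near a double value $\sigma_0=l+D-1-q+2n$, the function $A$ has one simple zero $\sigma_A$. At this point Eq.\ (\ref{T}) gives $CMU=(-1)^{\eta+1}U$. Also, Eq.\ (\ref{key}) gives $F=O(\mu^k)$ there, so that $MU={\rm e}^{-i\pi s}U+O(\mu^k)$. Since $CU={\rm e}^{i\pi\hat\nu}U+O(\rho)$, it follows that $s-\hat\nu=\sigma_0-\nu+O(\rho)$. Hence
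\[
\sigma_A=\hat\sigma+O(\rho)=\hat\sigma+o(\mu^{k/2}),
\]
where we used $k-1\geq k/2$. If we now put $\sigma=\sigma_A+\mu^{k/2}t$, then locally uniformly in $t$
\[
\mu^{-k}(GA^2-E)\longrightarrow G(\sigma_0)A_0'(\sigma_0)^2\,t^2-(-1)^\nu\beta(\sigma_0),
\]
with
\[
G(\sigma_0)A_0'(\sigma_0)^2=\frac{(\nu!)^2\,n!\,(n+\eta)!}{(n+\nu)!\,(n+\nu+\eta)!}.
\]
By Hurwitz's theorem the two QN frequencies are
\begin{equation}\label{double}
\begin{gathered}
i\omega_\pm=\hat\sigma(\mu)\pm\sqrt{\Delta}\;\mu^{k/2}+o(\mu^{k/2}),\\
\Delta=(-1)^\nu\binom{n+\nu}{\nu}\binom{n+\nu+\eta}{\nu}\beta(\sigma_0).
\end{gathered}
\end{equation}
If $\Delta<0$ both modes oscillate. If $\Delta>0$ the two values of $i\omega$ have different real parts. They cannot be complex conjugates, so both frequencies are purely imaginary.

When $2l/p$ is an integer we can find $\beta$ in closed form. In this case $kp=2\nu$ and $\beta=R(0)$. For $y=0$ the recursion reads
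\[
p^2m(m-k)\,c_{m0}=\big[(l-(m-1)p)^2-\tau^2\big]c_{m-1,0},
\]
and $R(0)=-[(l-(k-1)p)^2-\tau^2]\,c_{k-1,0}$. The numbers $l-mp$, $0\leq m<k$, are symmetric about zero. Therefore
\begin{equation}\label{square}
\beta=\bigg[\frac{1}{p^{k-1}(k-1)!}\prod_{m=0}^{k-1}(l-mp+\tau)\bigg]^2 .
\end{equation}
Up to normalization, this is the coefficient of the logarithm in the static response (the running Love number) of the asymptotically flat black hole \cite{Love}.

Let $D=5,9,13,\dots$ and let $l$ be a multiple of $D-3$. Then $\nu$ is odd, and for odd $\tau$ no factor in (\ref{square}) vanishes. Thus $\Delta<0$ for every $n$, and \emph{all the double frequencies of the modes} \textbf{II} \emph{acquire a real part}.

\subsection{Five dimensions}\label{ss:five}

For $D=5$ we have $k=\nu=l+1$, and Eq.\ (\ref{square}) holds for all $l$. From Eqs.\ (\ref{nu1}) and (\ref{rule}),
\begin{equation}\label{s1}
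\hat\sigma=\sigma_0+\frac{\mu}{4\nu}\Big[3(\sigma_0-\nu)^2+1-\eta^2+\tau^2\,\frac{\sigma_0^2-\nu^2+1-\eta^2}{\nu^2-1}\Big]+O(\mu^2).
\end{equation}
For $\tau=0$ this is the de Sitter counterpart of a known energy shift in anti-de Sitter spacetime \cite{KNP}. As an example, the first pair of modes \textbf{II} with $l=2$ is
\[
i\omega_\pm=5+\tfrac76\mu\pm\tfrac34\,i\,\mu^{3/2}+o(\mu^{3/2}).
\]

The coefficient $\beta$ vanishes when $l+\tau$ is even, and then Eq.\ (\ref{double}) does not tell us whether the modes oscillate. To decide this we calculate $E$ exactly. For the moment we allow any mass, $0<\mu<1/4$, and we take for $C$ any circle between the horizons.

Inside this circle the singular points are $y_b=r_b^2$ and $y=0$, where $\psi\sim r^{1\pm\tau}$. Thus $C=M_bM_0$, where the path to the origin passes above $y_b$. With $\varphi_0=r^{1+\tau}(1+O(y))$ we have, as in Eq.\ (\ref{T}),
\begin{equation}\label{M0}
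M_0\psi=(-1)^{\tau+1}\psi-i\pi\,G_0\,[\psi,\varphi_0]\,\varphi_0 .
\end{equation}
The Frobenius calculation of Appendix \ref{a:facts} gives
\begin{equation}\label{G0}
\begin{array}{c|cccc}
\tau&0&1&2&3\\ \hline
\rule{0pt}{22pt}G_0&\dfrac1\mu&-\dfrac{\nu^2}{4\mu^2}&\dfrac{(\nu^2-1)^2}{64\mu^3}&\dfrac{64\mu\sigma^2-\nu^2(\nu^2-4)^2}{2304\,\mu^4}
\end{array}
\end{equation}
Since $M_bu={\rm e}^{-i\pi s_b}u$, we find $[u,Cu]={\rm e}^{i\pi s_b}[u,M_0u]$. This says that $E=G_0B^2$, where $B={\rm e}^{i\pi s_b/2}[u,\varphi_0]$. Therefore every QNM satisfies
\begin{equation}\label{five}
G\,A^2=G_0\,B^2 .
\end{equation}

The phases in $A$ and $B$ cancel those that a QNM acquires when it passes below $y_c$ and above $y_b$. Hence $A$ and $B$ change to their complex conjugates when a QNM $(\sigma,u)$ is replaced by $(\bar\sigma,\bar u)$. In particular, if $\sigma$ is real we can take $u$, $A$ and $B$ real.

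Suppose that $\sigma$ is real and $GG_0<0$. Then Eq.\ (\ref{five}) forces $A=B=0$, so $u$ is proportional to both $\varphi$ and $\varphi_0$. The function
\[
y^{-(1+\tau)/2}(y-y_b)^{s_b/2}(y_c-y)^{s/2}\,u
\]
is then entire, and at infinity it is asymptotic to a nonzero multiple of $y^{(s_b+s-2-\tau-\eta)/2}$. It must be a polynomial of that degree. In five dimensions $s_b+s=\sigma/(r_c-r_b)$. Thus, for even $\tau+\eta$,
\begin{equation}\label{exc}
\frac{\sigma}{r_c-r_b}\ \text{ is an even integer}.
\end{equation}

For the modes \textbf{II} we have $G=(\sigma^2-\nu^2)/4$ and $G_0<0$. We conclude that \emph{for any mass they have no purely imaginary frequency with $i\omega>l+1$, except possibly at the values} (\ref{exc}).

We now return to small $\mu$. The frequencies (\ref{double}) satisfy $\sigma=\sigma_0+O(r_b^2)$, so that
\[
\frac{\sigma}{r_c-r_b}=\sigma_0(1+r_b)+O(r_b^2),
\]
which is not an integer. Since $\sigma_0\geq l+3$, the double frequencies of the modes \textbf{II} acquire a real part for every $l$ and $n$.

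For the modes \textbf{I}, $G_0$ is positive and independent of $\sigma$, and $G(\sigma_0)>0$. Near $\sigma_0$ the left side of (\ref{key}) is the product of the two analytic functions $\sqrt G\,A\pm\sqrt{G_0}\,B$. Since $G_0B^2=E\to0$, both converge to $\sqrt G\,A_0$, and each of them has exactly one zero. This zero is a QN frequency. By the conjugation property above, its complex conjugate is a zero of the same function. Hence it is real, and the frequencies of the modes \textbf{I} remain purely imaginary.

\section{Gravitational perturbations}\label{s:gr}

Kodama and Ishibashi \cite{KI} reduced the gravitational perturbations with $l\geq2$ to three Schr\"odinger type equations. Besides the form of the equation for $\mu=0$ and its analytic dependence on $x$ and $y$, the previous section used three facts.
\begin{enumerate}
\item[(a)] The static solution that is regular at the event horizon grows as $r^\nu$ (this enters in Appendix \ref{a:est}).
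\item[(b)] The coefficient of the logarithm at infinity does not depend on $\mu$.
\item[(c)] For $D=5$, the only branch points are $y=0$, $y_b$, $y_c$ and $\infty$.
\end{enumerate}
We prove (a) for all types in Appendix \ref{a:static}. Here we check (b) and (c).

The tensor type ($D\geq5$) and vector type potentials have the form (\ref{V}), with $(q,\tau)=(0,0)$ and $(q,\tau)=(1,p+1)$ respectively. Thus (c) is immediate. For the vector type, $2\eta=p$ and (b) holds as before. For the tensor type, $2\eta=p+2$ is just the order at which the mass enters. At this order the mass term of (\ref{mono}) acts on the leading power $r^{-1+\eta}=r^{p/2}$, and it gives zero because $\tau=0$. So (b) holds again.

For the scalar type we define
\[
c=\frac{2(l-1)(l+p+1)}{(p+1)(p+2)}>0,\qquad\xi=\frac{x}{x+c}.
\]
We expand the potential in Eqs.\ (3.6) and (3.7) of Ref.\ \cite{KI} in powers of $\xi$, using $c\,\xi=x(1-\xi)$. The result is (\ref{V}) with $(q,\tau)=(2,0)$, plus the term
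\begin{equation}\label{Sc}
\mathcal S=-2p(p+1)x+2p\,\xi\,\big[\theta f-(p+1)f\big]+2p^2f\xi^2 .
\end{equation}
This term is added inside the square bracket of Eq.\ (\ref{L}). It is $O(x)$ and analytic near $x=0$, so the recursion of Subsection \ref{ss:exp} keeps its form. For small $\mu$ its poles lie inside $|r|=1/2$.

At infinity $\mathcal S/y$ is $O(r^{-p})$, and it is $O(r^{-2})$ when $p=1$. Since $2|\eta|=|p-2|$, this proves (b). As $r\to0$ the term $\mathcal S$ stays bounded. Hence in five dimensions the exponents at the origin, and $G_0=1/\mu$, are those of $\tau=0$.

To prove (c) we use Eqs.\ (2.24), (3.1) and (3.9) of Ref.\ \cite{KI}. They show that for $\omega\neq0$ the function $(x+c)\Phi$ is a linear combination, with powers of $r$ as coefficients, of three metric perturbations. These satisfy a linear first order system that is regular wherever $rf\neq0$. For $D=5$ the point $x=-c$ lies at negative $y$, where $f>0$. Thus the solutions are meromorphic there.

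Consequently the convergence to (\ref{dS}) and Eqs.\ (\ref{even}), (\ref{even2}), (\ref{simple}) and (\ref{double}) hold for the three types. The explicit formulas (\ref{nu1}), (\ref{nu2}), (\ref{square}) and (\ref{s1}) apply directly to the tensor and vector types. For the scalar type the recursion includes $\mathcal S$. In Eq.\ (\ref{s1}) we must then put $\tau^2=12(1+1/c)$ and add $8/c$ inside the bracket. When $2l/p$ is an integer, Appendix \ref{a:static} gives
\begin{equation}\label{betaS}
\beta_{\rm scalar}=\Big[\frac{(l+p)(l+p+1)}{l(l-1)}\Big]^2\beta_{\rm tensor}.
\end{equation}

For the vector type in odd dimensions $\tau$ is odd. Therefore, for $D=5,9,13,\dots$ and $l$ a multiple of $D-3$, all its double frequencies acquire a real part. For $D=5$ and $l=2$, the first three frequencies are
\begin{align*}
i\omega&=3-\tfrac{75}{128}\mu^3+o(\mu^3),\\
i\omega_\pm&=5+\tfrac52\mu\pm\tfrac{15}{4}\,i\,\mu^{3/2}+o(\mu^{3/2}).
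\end{align*}

In five dimensions we can also use Eq.\ (\ref{five}). From the signs of (\ref{G}) and (\ref{G0}) we find that, for any mass and apart from the values (\ref{exc}), there are no purely imaginary frequencies in the intervals
\begin{equation}\label{gaps}
\begin{aligned}
l<\;&i\omega<l+2&&\text{(tensor type)},\\
l+1<\;&i\omega<\frac{(l-1)(l+1)(l+3)}{8\sqrt\mu}&&\text{(vector type)}.
\end{aligned}
\end{equation}
The second interval contains any given double value once $\mu$ is small. As for the modes \textbf{II}, the double frequencies of vector type then acquire a real part for every $l$ and $n$. For the tensor and scalar types $G_0=1/\mu$, and the argument given for the modes \textbf{I} shows that their frequencies remain purely imaginary.

\section{Scalar field}\label{s:kg}

A minimally coupled massless scalar field has the potential (\ref{V}) with $q=\tau=0$. The arguments given for the tensor type apply to it for all $D\geq4$ and $l\geq1$.

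In four dimensions $\mu$ is twice the black hole mass. With $J=l(l+1)$, Eqs.\ (\ref{nu2}) and (\ref{even2}) give
\begin{equation}\label{kg}
i\omega=\sigma_0+\bigg[\frac{(15J-11)\sigma_0^2+3J(5J-4)}{2(2l+1)(4J-3)}-\frac{15}{8}\sigma_0\bigg]\mu^2+o(\mu^2).
\end{equation}
For the fundamental mode $\sigma_0=l$, the bracket is $-l/[8(4l^2-1)]$. For $l\geq1$ this proves the quadratic rate observed in Ref.\ \cite{HX} and supplies its coefficient. Since $r_c=1-\mu/2+O(\mu^2)$, Eq.\ (\ref{even2}) also gives $i\omega r_c=\sigma_0(1-\mu/2+O(\mu^2))$ for all our fields in $D=4$. This is the SdS case of the law found numerically in Refs.\ \cite{KZ}.

The mode $l=\sigma_0=1$ allows us to compare the even and odd dimensional formulas, which come from different arguments. The recursion gives $\nu_2=11/6$ for $D=4$ and $\nu_2=39/5$ for $D=6$. It gives $\beta=1/4$ for $D=5$ and $\beta=1/2$ for $D=7$, with $k=2$ in both cases. From Eqs.\ (\ref{even2}) and (\ref{simple}), the coefficients of $\mu^2$ for $D=4,5,6,7$ are
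\[
-\frac1{24},\qquad-\frac1{16},\qquad-\frac3{40},\qquad-\frac1{12}.
\]
These four values all equal $-(D-3)/[8(D-1)]$.

\section{Discussion}\label{s:disc}

Our results bear on the disagreement between Refs.\ \cite{LO} and \cite{NS}. In empty de Sitter spacetime the frequencies (\ref{dS}) occur where the two exponents at the horizon differ by an integer, and there the outgoing condition can be read in more than one way. With a small black hole, the frequency near any simple $\sigma_0$ has
\[
s=\sigma_0\big(1+\tfrac12(D-2)\mu\big)+O(\mu^2),
\]
which is not an integer. The ambiguity then disappears. In particular, in even dimensions every frequency of Ref.\ \cite{LO} is a limit of frequencies that are quasinormal under either reading.

In odd dimensions the de Sitter family is not always purely imaginary, even for very small black holes. When $\Delta<0$ the real part is of order $\mu^{k/2}$. A numerical search restricted to the imaginary axis would miss these modes.

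Our estimates are not uniform in $l$ or $n$, so the required smallness of $\mu$ depends on the mode. For odd $D\geq7$, Eq.\ (\ref{double}) decides whether a given pair oscillates only when $\beta(\sigma_0)\neq0$. We have not found the sign of $\beta$ in closed form when $2l/(D-3)$ is not an integer. We also do not know whether the exceptional values (\ref{exc}) occur for some masses.

\appendix

\section{Some mathematical facts}\label{a:facts}

\textit{The solutions $v_\pm$.} The $j$th Frobenius coefficient of $v_+$ has the denominator $j!\,(1-s)_j$. The factor $1/\Gamma(1-s)$ removes its poles, so $v_+$ is analytic in the parameters, and the same holds for $v_-$. If $v_+\not\equiv0$, it spans the solutions that satisfy the boundary condition at $r_c$. It vanishes identically only when $s$ is a positive integer and there is no logarithm, and then every solution satisfies that condition. In both cases $F=0$ is equivalent to the existence of a QNM.

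From the leading terms we find $[v_+,v_-]=-2r_c\kappa_c\sin(\pi s)/\pi$, and clearly $Mv_\pm={\rm e}^{\mp i\pi s}v_\pm$. Expanding $\psi$ in the basis $v_\pm$ gives Eq.\ (\ref{M}) for non-integral $s$. It holds for all $s$ by continuity.

\textit{Hypergeometric formulas} \cite{DL}. For non-integral $\sigma$, the coefficient of $(1-y)^{\sigma/2}$ in $u_0$ at $y=1$ is $\Gamma(1+\nu)\Gamma(-\sigma)/[\Gamma(a_+)\Gamma(a_-)]$. Together with the previous Wronskian this gives Eq.\ (\ref{F0}), which extends to all $\sigma$. For large $|y|$ and $\eta>0$,
\begin{equation}\label{inf}
{}_2F_1(a_+,a_-;1+\nu;y)\sim\frac{\Gamma(1+\nu)\Gamma(\eta)}{\Gamma(a_+)\Gamma(a_++\sigma)}(-y)^{-a_-}.
\end{equation}
For $\eta=0$ the factor $\Gamma(\eta)$ is replaced by $\ln(-y)$. On our path $-y={\rm e}^{i\pi}y$. To obtain $A_0$ we also use $[r^{-1+\eta},\varphi]\to2\eta$, or $[r^{-1}\ln r,\varphi]\to1$ when $\eta=0$.

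\textit{The origin in five dimensions.} Here $f\sim-\mu/y$. For $\tau=0$ the second solution is $\chi=\varphi_0\ln r+\dots$, with $[\chi,\varphi_0]=\mu$. Equation (\ref{M0}) then gives $G_0=1/\mu$. For $\tau\geq1$ the second solution is
\[
\chi=r^{1-\tau}(1+d_1y+d_2y^2+\dots)+\gamma\,\varphi_0\ln r,\qquad[\chi,\varphi_0]=-2\tau\mu,
\]
so that $G_0=(-1)^{\tau+1}\gamma/(2\tau\mu)$. From Eq.\ (\ref{mono}) we find
\begin{align*}
\tau=1:&\quad 2\mu\gamma=-\nu^2,\\
\tau=2,\ \eta=0:&\quad d_1=\frac{\nu^2-1}{4\mu},\quad4\mu\gamma=(1-\nu^2)d_1,\\
\tau=3,\ \eta=1:&\quad d_1=\frac{\nu^2-4}{8\mu},\quad d_2=\frac{\nu^2d_1}{8\mu},\quad6\mu\gamma=(4-\nu^2)d_2+\frac{\sigma^2}{\mu}.
\end{align*}
These are the values listed in (\ref{G0}).

\section{Estimates for the ingoing solution}\label{a:est}

In the variable $\varrho=r/r_b$ we have $x=(1-r_b^2)\varrho^{-p}$ and $y=r_b^2\varrho^2$. The radial equation has a regular singular point at $\varrho=1$ and depends analytically on $(r_b,\sigma)$, with $s_b=O(r_b)$. For $r_b=0$ it reduces to the static equation, in which $y=0$.

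Hence the solution $\tilde u=(\varrho-1)^{-s_b/2}(1+O(\varrho-1))$ converges with its derivative, on compact subsets of $\varrho>1$, to the static solution $u_s$ that is regular at $\varrho=1$. By Appendix \ref{a:static}, for large $\varrho$ we have $u_s\sim a_*\varrho^\nu$ and $\theta u_s\sim\nu a_*\varrho^\nu$, with $a_*$ real and nonzero. We set $u=r_b^\nu\tilde u/a_*$.

On $2r_b\leq r\leq1/2$ we have $f\geq1/4$. The functions $N_\pm=r^{-\nu}(\nu u\pm f\theta u)/(2\nu)$ satisfy there
\[
\theta N_+=O(x+y)\,|N|,\qquad\theta N_-=-2\nu N_-+O(x+y)\,|N|,
\]
where $|N|=|N_+|+|N_-|$. Their values at $2r_b$ are bounded, and so is $\int(x+y)\,{\rm d}r/r$. By Gronwall's inequality $N_\pm$ are uniformly bounded, that is,
\begin{equation}\label{bound}
u=O(r^\nu),\qquad\theta u=O(r^\nu).
\end{equation}

Integrating the equation for $N_+$, we get $|N_+(r)-N_+(\varrho r_b)|\leq{\rm const}\,(\varrho^{-p}+r^2)$ for $2r_b\leq\varrho r_b\leq r$. Moreover, $N_+(\varrho r_b)\to1$ if we first let $r_b\to0$ and then $\varrho\to\infty$. Consider any sequence with $r_b\to0$ along which $\sigma$ and the Cauchy data of $u$ at $r=1/2$ converge. The limit solves the de Sitter equation, is $O(r^\nu)$, and has $N_+\to1$ at the origin. Thus it is $u_0$. This proves that $u\to u_0$ with its derivative, locally uniformly in $\sigma$ and $r$.

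On the same interval $r^{\hat\nu-\nu}$ is bounded, because $\mu\ln r_b\to0$. Therefore $w$ and $\theta w$ are $O(r^\nu)$, and $\mathcal Lw=O(x^kr^\nu)$. We integrate $\theta[u,w]=u\mathcal Lw$ and use (\ref{bound}) and $kp\geq2\nu$ to find
\[
[u,e_1]=[u,w]_{r=1/2}=O(r_b^{2\nu})+O\Big(\mu^k\int_{2r_b}^{1/2}r^{2\nu-kp}\,\frac{{\rm d}r}{r}\Big)=O(\rho).
\]

\section{Static solutions}\label{a:static}

It is known that the static equations can be solved with hypergeometric functions \cite{Love}. We give the forms that we need. Here $y=0$, $x=\varrho^{-p}$, and a prime denotes ${\rm d}/{\rm d}x$.

For the potential (\ref{V}), the regular solution and its leading coefficient are
\begin{gather*}
u_s=\varrho^\nu\,{}_2F_1\Big(\frac{\tau-l}{p},\frac{-\tau-l}{p};1;1-x\Big),\\
a_*=\frac{\Gamma(1+2l/p)}{\Gamma\big(1+\frac{l-\tau}{p}\big)\,\Gamma\big(1+\frac{l+\tau}{p}\big)}.
\end{gather*}
In all our cases $0\leq\tau<l+p$, so $a_*>0$.

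For the scalar type gravitational perturbation we put $\psi=\varrho^{p/2}Z/(x+c)$ and
\[
\lambda=\frac{l(l+p)}{p^2},\qquad K=\frac{2(p+1)(1+c)}{p}=c+2+\frac{2p\lambda}{p+1}.
\]
With $\mathcal DZ=x^2((1-x)Z')'-\lambda Z$, the static equation becomes
\begin{equation}\label{Z}
(x+c)\,\mathcal DZ-2x^2(1-x)Z'+x(K-x)Z=0 .
\end{equation}
The static tensor type equation for $\psi=\varrho^{p/2}\phi$ is $\mathcal D\phi=0$. Given a solution $\phi$ of it, let
\[
Z=\frac\lambda K(c+2-x)\,\phi+x(1-x)\,\phi' .
\]
Then
\[
\mathcal DZ=-\frac{\lambda}{K}\,x(K-x)\,\phi-\Big(1+\frac{2\lambda}{K}\Big)x^2(1-x)\,\phi' .
\]
When we substitute in Eq.\ (\ref{Z}), the terms in $\phi$ cancel identically. The terms in $\phi'$ cancel because $K-c-2=4\lambda(1+c)/K$.

The map $\phi\mapsto Z$ preserves regularity at $x=1$. As $x\to0$, it multiplies the leading coefficients of $\phi\sim x^{-l/p}$ and of $\phi\sim x^{1+l/p}$ by
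\[
\frac{l^2(l-1)^2}{p^2(p+1)(p+1+2p\lambda)}\qquad\text{and}\qquad\frac{(l+p)^2(l+p+1)^2}{p^2(p+1)(p+1+2p\lambda)},
\]
respectively. The first factor is not zero for $l\geq2$, and hence $a_*\neq0$.

When $kp=2\nu$, Eq.\ (\ref{R}) shows that a static solution with leading term $\varrho^\nu$ contains the term $(\beta/2\nu)\varrho^{-\nu}\ln\varrho$. The map multiplies this coefficient by the ratio of the two factors above, which proves Eq.\ (\ref{betaS}).

\end{document}
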